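\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mag}{\mathcal{M}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\DeclareMathOperator{\ad}{ad}

\title{Hamiltonian Poisson integrators from two Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cosserat's theorem that the Hamilton--Jacobi recursion in a bi-realisation produces Hamiltonian Poisson integrators of any order on any Poisson manifold. The equations defining the integrator hold on a Lagrangian graph, so their Poisson brackets vanish there. Two such brackets give the Poisson property and a Liouville equation, and the theorem follows by comparing Taylor coefficients.
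\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A numerical scheme for a Hamiltonian system on a Poisson manifold may preserve the Poisson tensor and still drift away from the true dynamics. For this reason Cosserat \cite{Cos} asks for more: one step of the scheme should be the exact flow of a time-dependent Hamiltonian close to the given one. He calls such schemes \emph{Hamiltonian Poisson integrators}. The main theorem of his paper \cite[\S 3.3]{Cos} constructs one of each order from a bi-realisation, that is, from a local symplectic groupoid placed in the cotangent bundle. It continues the work of Ge and Marsden \cite{GM}, of Ge \cite{Ge}, and of Ferraro, de Le\'on, Marrero, Mart\'in de Diego and Vaquero \cite{FLMMV}.

The proof in \cite{Cos} has three main ingredients. The first is a correspondence between families of Lagrangian bisections and families of closed $1$-forms, obtained by integrating invariant vector fields on the groupoid. The second is the exact solution of a Hamilton--Jacobi equation. The third is a Magnus theorem for Hamiltonian flows. The later accounts known to us either refer back to that paper \cite{CLS,BC,AOM}, or start from the theorem of Coste, Dazord and Weinstein \cite{CDW} that lifts a Hamiltonian flow to a family of Lagrangian bisections, and then approximate this family \cite{CMV,CIM}.

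The proof given here needs none of these ingredients, and it integrates no vector field. If $S_t$ is the generating function, the integrator $\phi_t$ and its variation function $h_t$ are defined by
\[
\phi_t\bigl(\alpha(dS_t)\bigr)=\beta(dS_t),\qquad h_t\bigl(\alpha(dS_t)\bigr)=\partial_tS_t ,
\]
where $\alpha$ and $\beta$ are the source and target. We read these definitions as first-order partial differential equations satisfied by $S$. The Poisson bracket of two equations satisfied by $S$ is again satisfied by $S$. Bracketing the first equation with itself shows that $\phi_t$ is Poisson. Bracketing it with the second gives
\[
\partial_t(f\circ\phi_t)=\{h_t,f\circ\phi_t\}.
\]
Finally, the recursion of \cite{Cos} says that $h_t=H+O(t^k)$, and the theorem can be read off.

The tools are classical, and our only claim is this way of proving the theorem with them. The bracket principle is Jacobi's compatibility condition for first-order equations. Its use to recognise Poisson maps belongs to the coisotropic calculus of Weinstein \cite{Wei}; see also \cite{CDW}. The closest precedent for our Proposition \ref{prop:main} is \cite{FLMMV}, which treats cotangent groupoids. There too the graph of $dS$ is placed in a phase space extended by time and energy, in order to see how Hamilton's equations transform. The idea of defining a time-dependent Hamiltonian so that a given $S$ solves its Hamilton--Jacobi equation appears, for cotangent bundles, in \cite{CaDW}.

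Section \ref{sec:setting} fixes the setting and, for completeness, proves the standard facts we use. Section \ref{sec:liouville} computes the two brackets. Section \ref{sec:main} states and proves the theorem.

Throughout, $(M,\pi)$ is a Poisson manifold, $X_H=\ad_H=\{H,\cdot\}$, and $I$ is an open interval containing $0$. We refer to \cite{CFM} for the vocabulary of Poisson geometry and to \cite{HLW} for that of numerical integration. Two conventions are used everywhere.
\begin{enumerate}
\item The cotangent bundle $\tau\colon T^*M\to M$ has coordinates $(x,\xi)$, with
\[
\omega=\sum_i d\xi_i\wedge dx^i,\qquad
\{F,G\}=\sum_i\bigl(\partial_{\xi_i}F\,\partial_{x^i}G-\partial_{x^i}F\,\partial_{\xi_i}G\bigr).
\]
These are the signs used in the examples of \cite{Cos}.
\item A smooth function defined near $M\times\{0\}$ in $M\times\R$ is $O(t^j)$ if it is $t^j$ times a smooth function. By Taylor's formula, this is the same as being $o(t^{j-1})$ at each point of $M$. The property is preserved by differentiation along $M$ and by composition with smooth $t$-dependent maps.
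\end{enumerate}

\section{Bi-realisations and generating functions}\label{sec:setting}

\subsection{Functions vanishing on a Lagrangian submanifold}

All the geometry in this paper comes from the following classical fact.

\begin{lemma}\label{lem:jacobi}
If two functions $F$ and $G$ on a symplectic manifold vanish on a Lagrangian submanifold $\Lambda$, then so does $\{F,G\}$.
\end{lemma}

\begin{proof}
Since $dF$ vanishes on $T\Lambda$, the field $X_F$ is symplectically orthogonal to $\Lambda$, hence tangent to it. So $X_F(G)=0$ on $\Lambda$.
\end{proof}

\subsection{Bi-realisations}

\begin{definition}[{\cite[\S 3.1]{Cos}}]
A \emph{bi-realisation} $(U,\alpha,\beta)$ of $(M,\pi)$ is an open neighbourhood $U\subset T^*M$ of the zero section, such that $(U,\omega)$ is a local symplectic groupoid integrating $(M,\pi)$, with source $\alpha$, target $\beta$ and the zero section as unit manifold.
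\end{definition}

In particular, $\alpha$ and $\beta$ are the identity on the zero section, and $\alpha$ is a Poisson map. Moreover the graph $\Gamma=\{(z_1,z_2,z_1z_2)\}$ of the product, on which $\beta(z_1)=\alpha(z_2)$, is Lagrangian for $\omega\oplus\omega\oplus(-\omega)$. The product serves only to obtain the next relations. They are well known \cite{CDW}, and \cite{CLS} takes them as the definition.

\begin{lemma}\label{lem:relations}
For all functions $f,g$ on $M$,
\begin{equation}\label{eq:relations}
\begin{gathered}
\{\alpha^*f,\alpha^*g\}=\alpha^*\{f,g\},\qquad
\{\beta^*f,\beta^*g\}=-\beta^*\{f,g\},\\
\{\alpha^*f,\beta^*g\}=0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The first relation is part of the definition. The functions
\[
A_f=f(\alpha(z_1))-f(\alpha(z_3)),\qquad C_f=f(\beta(z_1))-f(\alpha(z_2))
\]
on $U^3$ vanish on $\Gamma$. By Lemma \ref{lem:jacobi}, so do
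\begin{align*}
\{C_f,C_g\}&=\{\beta^*f,\beta^*g\}(z_1)+\{f,g\}(\alpha(z_2)),\\
\{A_f,C_g\}&=\{\alpha^*f,\beta^*g\}(z_1).
\end{align*}
Take $z_1$ arbitrary, $z_2$ the unit at $\beta(z_1)$, and $z_3=z_1$.
\end{proof}

\subsection{The maps induced by a generating function}

Let $(S_t)_{t\in I}$ be a smooth family of functions on $M$ with $S_0=0$. Wherever $d_xS_t\in U$, put
\[
a_t(x)=\alpha(d_xS_t),\qquad b_t(x)=\beta(d_xS_t),
\]
so that $a_0=b_0=\mathrm{id}$. Call an open neighbourhood $W$ of $M\times\{0\}$ \emph{admissible} if $(x,t)\mapsto(a_t(x),t)$ and $(x,t)\mapsto(b_t(x),t)$ are defined on $W$ and are diffeomorphisms from $W$ onto open sets $W_\alpha$ and $W_\beta$. On $W_\alpha$ we define
\begin{equation}\label{eq:def}
\phi_t=b_t\circ a_t^{-1},\qquad h_t=(\partial_tS_t)\circ a_t^{-1}.
\end{equation}
With $L_t=\{d_xS_t:(x,t)\in W\}$, we have
\[
a_t^{-1}=\tau\circ(\alpha|_{L_t})^{-1},\qquad \phi_t=\beta\circ(\alpha|_{L_t})^{-1}.
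\]
So $\phi_t$ is the diffeomorphism induced by the Lagrangian bisection $L_t$.

If the graphs of the $dS_t$ are global bisections for all $t\in I$, then $W=M\times I$ is admissible and every statement below holds on all of $M\times I$. On a non-compact manifold these graphs may leave $U$ for every $t\neq0$. Some restriction is therefore unavoidable in general, and it is supplied by the inverse function theorem.

\begin{lemma}\label{lem:domain}
An admissible set exists. If $M$ is compact, it can be taken of the form $M\times J$, with $\phi_t$ a diffeomorphism of $M$ for all $t$ in the interval $J$.
\end{lemma}

\begin{proof}
Fix a distance $\rho$ on $M$. For each $m\in M$, choose $r_m>0$ such that $(x,t)\mapsto(a_t(x),t)$ is an open embedding on $B(m,3r_m)\times(-r_m,r_m)$. Let $V_m$ be the open set where $\rho(x,m)$, $|t|$ and $\rho(a_t(x),x)$ are all less than $r_m$. Suppose that $(x,t)\in V_m$ and $(y,t)\in V_n$ have the same image, with $r_n\le r_m$. Then $\rho(y,m)<3r_m$, so $x=y$. The map is thus an open embedding on $\bigcup_mV_m$. Do the same for $b_t$ and intersect the two sets.

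If $M$ is compact, the result contains some $M\times J$. For $t\in J$, the maps $a_t$ and $b_t$ have open and closed images and are homotopic to the identity, so they are onto.
\end{proof}

\section{The Liouville equation}\label{sec:liouville}

The next proposition holds for every generating function. No Hamilton--Jacobi equation is assumed.

\begin{proposition}\label{prop:main}
Let $\phi_t$ and $h_t$ be given by \eqref{eq:def}. For $f,g\in\Cinf(M)$, write $f_t=f\circ\phi_t$ and $g_t=g\circ\phi_t$. Then, on $W_\alpha$,
\begin{align}
\{f_t,g_t\}&=\{f,g\}\circ\phi_t,\label{eq:poisson}\\
\partial_tf_t&=\{h_t,f_t\}.\label{eq:liouville}
\end{align}
\end{proposition}

\begin{proof}
Write the points of $T^*(M\times\R)$ as $(z,t,\eta)$, with $z\in T^*M$ and $\eta$ conjugate to $t$. The bracket of two functions $F,G$ on this space is their bracket in the variable $z$ plus $\partial_\eta F\,\partial_tG-\partial_tF\,\partial_\eta G$. The set
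\[
\Lambda=\bigl\{(d_xS_t,\;t,\;\partial_tS_t(x)):(x,t)\in W\bigr\}
\]
is the graph of the differential of $S$ on $W$, so it is Lagrangian. The functions
\[
G_f=\alpha^*f_t-\beta^*f,\qquad F=\eta-\alpha^*h_t
\]
are defined near $\Lambda$, and they vanish on it by \eqref{eq:def}. The relations \eqref{eq:relations} give
\begin{align*}
\{G_f,G_g\}&=\alpha^*\{f_t,g_t\}-\beta^*\{f,g\},\\
\{F,G_f\}&=\alpha^*\bigl(\partial_tf_t-\{h_t,f_t\}\bigr).
\end{align*}
By Lemma \ref{lem:jacobi}, both expressions vanish on $\Lambda$. There $(\alpha(z),t)$ runs through $W_\alpha$ and $\beta(z)=\phi_t(\alpha(z))$, which gives \eqref{eq:poisson} and \eqref{eq:liouville}.
\end{proof}

\section{Hamiltonian Poisson integrators}\label{sec:main}

\subsection{Definitions}

The statement of the theorem involves three notions from \cite{Cos}.

\begin{definition}
A smooth family of diffeomorphisms $(\phi_t)$ is a \emph{Hamiltonian Poisson integrator of order $k$} for $H$ if each $\phi_t$ is Poisson and $(\phi_t)$ is the flow of a time-dependent Hamiltonian equal to $H+O(t^k)$.
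\end{definition}

\begin{definition}
The \emph{variation form} of a smooth family of Lagrangian bisections $(L_t)$ is the $1$-form $u\mapsto\omega(\dot\gamma(t),u)$ on $L_t$. Here $\gamma$ is any path with $\gamma(s)\in L_s$ for all $s$, and $u\in T_{\gamma(t)}L_t$. A \emph{variation function} is a primitive of the form obtained by carrying it to $M$ with $\alpha|_{L_t}$.
\end{definition}

\begin{definition}
Let $h[[\epsilon]]\in\Cinf(M)[[\epsilon]]$ be the Taylor series of $(h_t)$ at $t=0$. The \emph{Magnus series} $\Mag=\Mag_\epsilon(h)$ is the formal series without constant term such that
\begin{equation}\label{eq:magnus}
\partial_\epsilon\Mag=\sum_{i\ge0}\frac{B_i}{i!}\,\ad_\Mag^{\,i}\,h[[\epsilon]],
\qquad\text{where}\quad \sum_{i\ge0}\frac{B_i}{i!}\,y^i=\frac{y}{e^y-1}.
\end{equation}
The \emph{modified Hamiltonian} of the integrator is the Magnus series of its variation function.
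\end{definition}

\subsection{Main result}

\begin{theorem}[{Cosserat \cite[\S 3.3]{Cos}}]\label{thm:main}
Let $(U,\alpha,\beta)$ be a bi-realisation of $(M,\pi)$ and let $H\in\Cinf(M)$. Define functions $s_1=H,s_2,s_3,\dots$ on $M$ by
\begin{equation}\label{eq:recursion}
s_{i+1}(x)=\frac1{(i+1)!}\,\frac{d^i}{dt^i}\bigg|_{t=0}H\bigl(\alpha(d_xS^{(i)}_t)\bigr),
\qquad S^{(i)}_t=\sum_{j=1}^it^js_j ,
\end{equation}
for $i\geq0$. Fix $k\ge1$, take $S_t=S_t^{(k)}$, and define $L_t$, $\phi_t$ and $h_t$ on any admissible set. Then $(\phi_t)$ is a Hamiltonian Poisson integrator of order $k$ for $H$. More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h_t$ is a variation function of $(L_t)$, with
\[
dh_t=\bigl(\tau\circ(\alpha|_{L_t})^{-1}\bigr)^*d\,\partial_tS^{(k)}_t
\qquad\text{and}\qquad h_t=H+O(t^k);
\]
\item $\phi_t$ agrees with the flow of $H$ up to order $k$, that is,
\[
\partial_t^j(f\circ\phi_t)\big|_{t=0}=X_H^jf\qquad\text{for } f\in\Cinf(M),\ 0\le j\le k;
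\]
\item each $\phi_t$ is Poisson, and $(\phi_t)$ is the flow of $\tilde h_t=h_t\circ\phi_t^{-1}$, which satisfies $\tilde h_t=H+O(t^k)$;
\item $\Mag_\epsilon(h)=\epsilon H+O(\epsilon^{k+1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The path $\gamma(t)=d_xS_t$ has velocity $\sum_i(\partial_{x^i}\partial_tS_t)\,\partial_{\xi_i}$, so the variation form is the restriction of $\tau^*d\,\partial_tS_t$ to $L_t$. Carried to $M$, it becomes $(a_t^{-1})^*d\,\partial_tS_t=dh_t$, which is the stated formula.

For $i\le k$, the curves $t\mapsto d_xS_t$ and $t\mapsto d_xS^{(i)}_t$ have the same $i$-jet at $0$. By \eqref{eq:recursion}, the coefficient of $t^i$ in $H\circ a_t$ is therefore $(i+1)s_{i+1}$. For $i<k$ this is also the coefficient of $t^i$ in $\partial_tS_t$. Hence
\[
h_t-H=(\partial_tS_t-H\circ a_t)\circ a_t^{-1}=O(t^k).
\]

(ii) By (i), equation \eqref{eq:liouville} reads $\partial_tf_t=X_Hf_t+O(t^k)$. So $\partial_t^{j+1}f_t=X_H\,\partial_t^jf_t$ at $t=0$ for all $j<k$, and $f_0=f$. The claim follows by induction on $j$.

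(iii) The map $\phi_t$ is Poisson by \eqref{eq:poisson}. Consequently \eqref{eq:liouville} can be written
\[
\partial_t(f\circ\phi_t)=\{\tilde h_t\circ\phi_t,f\circ\phi_t\}=\{\tilde h_t,f\}\circ\phi_t .
\]
Since $\phi_0=\mathrm{id}$, this says that $(\phi_t)$ is the flow of $\tilde h_t$. Taking $f=H$ in (ii) gives $H\circ\phi_t=H+O(t^{k+1})$. With (i), we get
\[
\tilde h_t-H=(h_t-H\circ\phi_t)\circ\phi_t^{-1}=O(t^k).
\]

(iv) Suppose that $\Mag\equiv\epsilon H$ modulo $\epsilon^j$ for some $1\le j\le k$. This is true for $j=1$. By (i), we also have $h[[\epsilon]]\equiv H$ modulo $\epsilon^j$. As $\{H,H\}=0$, all terms of \eqref{eq:magnus} with $i\ge1$ vanish modulo $\epsilon^j$. Thus $\partial_\epsilon\Mag\equiv H$ modulo $\epsilon^j$, and $\Mag\equiv\epsilon H$ modulo $\epsilon^{j+1}$. The step $j=k$ gives (iv).
\end{proof}

\subsection{Remarks and an example}

Nothing in this subsection is needed for the proof above.

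\begin{remark}\label{rk:error}
The same computation gives the leading error. The polynomial $\partial_tS_t$ has no term in $t^k$, so the proof of (i) shows that
\[
h_t=H-(k+1)\,t^ks_{k+1}+O(t^{k+1}).
\]
One more step of the inductions in (ii) and (iv) yields
\begin{gather*}
\partial_t^{k+1}f_t\big|_{t=0}=X_H^{k+1}f-(k+1)!\,\{s_{k+1},f\},\\
\Mag_\epsilon(h)=\epsilon H-\epsilon^{k+1}s_{k+1}+O(\epsilon^{k+2}).
\end{gather*}
The order of approximation is therefore exactly $k$, unless $s_{k+1}$ is a Casimir function.
\end{remark}

\begin{remark}
In \cite{Cos}, one symbol denotes both the variation function and the Hamiltonian that generates $\phi_t$. Example \ref{ex:euler} shows that these can differ, which is why we distinguish $h_t$ from $\tilde h_t$. The theorem holds under either reading: both are $H+O(t^k)$, and the proof of (iv) uses nothing else.

It is $h_t$ whose Magnus series interpolates the scheme to all orders, by the usual argument of Magnus \cite{Mag,BCOR}. Put $A=\ad_\Mag$. The formula for the derivative of an exponential, the Jacobi identity and \eqref{eq:magnus} give
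\[
\partial_\epsilon e^{A}=\Bigl(\sum_{i\ge0}\frac{[A,\cdot\,]^i(\partial_\epsilon A)}{(i+1)!}\Bigr)e^{A}=\ad_{h[[\epsilon]]}\,e^{A}.
\]
So $e^{A}f$ is the unique formal solution of \eqref{eq:liouville} starting at $f$. It is therefore the Taylor series of $f\circ\phi_\epsilon$.
\end{remark}

\begin{example}[Symplectic Euler scheme]\label{ex:euler}
Let $M=\R^2$ with $\{p,q\}=1$, and consider the bi-realisation
\[
\alpha=(q,\,p+\xi_q),\qquad\beta=(q+\xi_p,\,p).
\]
Take $H=V(q)+K(p)$ and $k=1$, so that $S_t=tH$. Then $a_t=(q,p+tV'(q))$ and $b_t=(q+tK'(p),p)$, and $\phi_t$ is the symplectic Euler scheme
\[
\tilde p=p-tV'(q),\qquad\tilde q=q+tK'(\tilde p).
\]
The two Hamiltonians are
\[
h_t=V(q)+K\bigl(p-tV'(q)\bigr),\qquad
\tilde h_t=V\bigl(q-tK'(p)\bigr)+K(p).
\]
For $H=\frac12(q^2+p^2)$ they differ by $\frac{t^2}2(q^2-p^2)$. In general $s_2=\frac12V'K'$, and Remark \ref{rk:error} returns the familiar expansion
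\[
\Mag_\epsilon(h)=\epsilon H-\tfrac{\epsilon^2}{2}\,V'K'+O(\epsilon^3).
\]
\end{example}

\section*{Conclusion}

The theorem splits into two independent facts. Every generating function that vanishes at $t=0$ induces a Hamiltonian flow, because the equations defining $\phi_t$ and $h_t$ hold on one Lagrangian graph. The recursion then fixes the order, because $h_t-H$ is the residual of the Hamilton--Jacobi equation, read in the source variable. The proof uses the recursion only to make this residual $O(t^k)$. It therefore applies unchanged to any other generating function with that property, polynomial in $t$ or not.

\end{document}
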